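\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\title{Large and very singular solutions\\ by the comparison principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the equation $Lu+H(x)u^p=0$ with a potential that degenerates on the boundary. Comparison with two explicit functions gives short proofs, under weaker hypotheses, of two results of Shishkov: a Dini condition yields a strong barrier, and its failure makes a strong point singularity propagate. Shishkov also asserted that the Dini condition implies the uniqueness of the large solution. We show that this assertion is false as stated, in every bounded $C^2$ domain and for every $p>1$, and we prove two corrected versions.
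\end{abstract}

\section{Introduction and main results}

Two questions are considered here:

\noindent 1) whether there can be more than one large solution,

\noindent 2) whether a strong boundary singularity can stay at a single point.

\noindent Both concern nonnegative solutions of
\begin{equation}\label{eq}
Lu+H(x)u^p:=-\sum_{i,j=1}^N(a_{ij}(x)u_{x_i})_{x_j}+H(x)u^p=0\quad\text{in }\Omega,\qquad p>1.
\end{equation}
Unless a half-space is specified, $\Omega\subset\R^N$, $N\geq2$, is a bounded $C^2$ domain. We assume that $a_{ij}\in C^{1,\lambda}(\overline\Omega)$, that $\nu|\xi|^2\leq\sum a_{ij}\xi_i\xi_j\leq\nu^{-1}|\xi|^2$ for some $\nu>0$, and that $0\leq H\in L^\infty_{\rm loc}(\Omega)$. Put $d(x)=\operatorname{dist}(x,\partial\Omega)$. A solution is \emph{large} if it tends to infinity as $d(x)\to0$.

The existence of large solutions goes back to Keller \cite{K} and Osserman \cite{O}, and their uniqueness for nondegenerate potentials to Loewner and Nirenberg \cite{LN} and Bandle and Marcus \cite{BM}. For degenerate potentials Marcus and V\'eron \cite{MV03} introduced the strong barrier property. L\'opez-G\'omez, Maire and V\'eron \cite{LMV} conjectured that it holds for $H=\exp(-\kappa d^{-\alpha})$, $0<\alpha<1$. Shishkov \cite{S} treated the more general potentials
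\begin{equation}\label{om}
H(x)\geq h_\omega(d(x)),\qquad h_\omega(s)=e^{-\omega(s)/s},\qquad\int_0^c\frac{\omega(s)}s\,ds<\infty,
\end{equation}
where $\omega$ is continuous, nondecreasing and bounded, and $\omega(s)\geq s^{\gamma_1}$ near $0$ for some $\gamma_1\in(0,1)$. Theorem 1.1 of \cite{S} asserts that the large solution is then unique. (We refer throughout to the arXiv version.) The argument there constructs a strong barrier by iterated local energy estimates, and then quotes that a strong barrier implies uniqueness. We give a short proof of the first step. The second step is not valid in this generality, and the theorem cannot be proved as stated.

Let $\mathcal H$ be the class of continuous nondecreasing functions $h:(0,\infty)\to(0,1]$. We write the Dini condition in the form
\begin{equation}\label{D}
\int_0^1\ln\frac1{h(s)}\,ds<\infty .
\end{equation}
This covers \eqref{om}, even if $h_\omega$ is not monotone. Indeed, continue $\omega$ as a constant beyond a small value of $s$ and put $\mu(s)=\int_s^\infty\omega(t)t^{-2}dt$. Then $\mu(s)\geq\omega(s)/s$ and $\int_0^1\mu=\int_0^\infty\omega(t)\min(t,1)t^{-2}dt<\infty$. So $h=e^{-\mu}\in\mathcal H$ satisfies \eqref{D}, and $h\leq h_\omega$ near $0$.

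\begin{theorem}\label{T1}
Let $H\geq h(d)$ near $\partial\Omega$, where $h\in\mathcal H$ satisfies \eqref{D}. Then \eqref{eq} has the strong barrier property. More precisely, for every $z\in\partial\Omega$ and every small $r>0$ there is a positive supersolution $W$ in $\Omega\cap B_r(z)$ which tends to $0$ at each point of $\partial\Omega\cap B_r(z)$ and to $\infty$ at each point of $\Omega\cap\partial B_r(z)$.
\end{theorem}

\begin{theorem}\label{T2}
For every bounded $C^2$ domain $\Omega$ and every $p>1$ there are $\alpha>1$ and a Lipschitz function $H$, with $d^\alpha\leq H\leq Cd$ in $\Omega$, such that $-\Delta u+Hu^p=0$ has at least two large solutions.
\end{theorem}

Multiplying $H$ by a constant only multiplies the solutions by a constant. Hence we can arrange $H\geq\exp(-d^{-1/2})$ in all of $\Omega$, and then all hypotheses of \cite[Theorem 1.1]{S} hold with $\omega(s)=s^{1/2}$. Either of the following additions makes that theorem true.

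\begin{theorem}\label{T3}
Equation \eqref{eq} has at most one large solution in each of these cases.

{\rm(a)} $H$ is as in Theorem \ref{T1}, the $a_{ij}$ are constant, and every $z\in\partial\Omega$ has a vector $e$, pointing strictly into $\Omega$ at $z$, such that $H(x+te)\geq H(x)$ for all $x\in\Omega$ near $z$ and all small $t>0$.

{\rm(b)} $C^{-1}g(d)\leq H\leq Cg(d)$ near $\partial\Omega$, for some positive, bounded, continuous function $g$ on an interval $(0,\sigma]$.
\end{theorem}

Case (a) follows from Theorem \ref{T1} by the sliding argument of \cite{MV97,LMV}, which we repeat. Case (b) includes $g=h_\omega$ for every continuous $\omega\geq0$. It applies, for instance, to $H=e^{-1/d}$, so the Dini condition is not necessary for uniqueness, contrary to a conjecture in \cite{S}.

For the second question the Dini condition is decisive. Marcus and V\'eron \cite{MV04} found that a strong point singularity spreads over the whole boundary if $H=e^{-1/d}$. Shishkov and V\'eron \cite{SV} proved that it does not spread under \eqref{om}. Marcus and Shishkov \cite{MS} obtained a Dini criterion for propagation along an interior line, and Theorem 1.2 of \cite{S} treats a line in the boundary, as follows. Write $x=(x_1,x')$ and let $\ell=\{x'=0\}\subset\partial\R^N_+$, where $\R^N_+=\{x_N>0\}$. For $a\in\ell$ and $h\in\mathcal H$ consider
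\begin{equation}\label{half}
-\Delta u+h(|x'|)u^p=0\ \text{ in }\R^N_+,\qquad u|_{x_N=0}=K\delta_a,\qquad 1<p<1+\frac2{N-1}.
\end{equation}
As usual, its solution $u_K\geq0$ is characterized by
\begin{equation}\label{int}
u_K+G[h(|x'|)u_K^p]=Kc_Nx_N|x-a|^{-N},
\end{equation}
where $G$ is the Green operator of $\R^N_+$ and the right side is $K$ times the Poisson kernel. The functions $u_K$ increase with $K$.

\begin{theorem}\label{T4}
Suppose that $h\in\mathcal H$ does not satisfy \eqref{D}. Then $u_\infty=\lim_{K\to\infty}u_K$ solves the equation in \eqref{half}, tends to $0$ at each point of $\partial\R^N_+\setminus\ell$, and satisfies
\begin{equation}\label{blow}
\frac{|x'|^N}{x_N}\,u_\infty(x)\to\infty\quad\text{as }|x'|\to0,\ \text{ uniformly in }x_1.
\end{equation}
In particular, $u_\infty$ has nontangential limit $\infty$ at every point of $\ell$.
\end{theorem}

\begin{remark}
Theorem \ref{T4} contains \cite[Theorem 1.2]{S}. There $h=h_\omega\in\mathcal H$, and it is also assumed that $\omega$ is nondecreasing, that $\omega(0+)=0$, and that $\omega(2^{-j})/2^{-j}$ grows geometrically. None of this is needed here. The relation $u_\infty|_\ell=\infty$ is obtained in \cite{S} along a sequence tending to each point of $\ell$, which is weaker than \eqref{blow}. For $N\geq3$ an unrestricted limit is impossible, since $u_\infty$ vanishes on the rest of the boundary.
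\end{remark}

\begin{remark}\label{R}
If $h(|x'|)$ in \eqref{half} is replaced by $h(x_N)$, we obtain an exact alternative for every $h\in\mathcal H$. Under \eqref{D}, $u_\infty$ vanishes on $\partial\R^N_+\setminus\{a\}$, so it is a very singular solution. Otherwise $u_\infty\to\infty$ uniformly as $x_N\to0$.
\end{remark}

Section 2 contains the upper estimate that replaces the energy method. It rests on the observation that \eqref{D} is the condition of Levinson's $\log\log$ theorem, in its form for subharmonic functions, applied to the Keller--Osserman majorant. The iteration is adapted from Domar's proof of that theorem \cite{Do}; see \cite{LP} for another adaptation to elliptic equations. Section 3 proves Theorem \ref{T1} and then, separately, Theorems \ref{T2} and \ref{T3}. Section 4 proves Theorem \ref{T4} and depends only on Section 2. As in \cite{MS,S}, a lower bound is carried along the line through a sequence of scales. One explicit subsolution replaces the asymptotic analysis in cylinders used in \cite{S}.

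\section{Local pointwise estimates near the boundary}

Subsolutions and supersolutions are nonnegative, continuous, and understood in the weak $H^1_{\rm loc}$ sense. We use the following standard facts (see \cite{GT} for the underlying linear theory).

A subsolution $u$ and a supersolution $v$ in a bounded open set satisfy $u\leq v$ if $\limsup(u-v)\leq0$ at every boundary point. A sum of supersolutions is a supersolution. For bounded $H$, the Dirichlet problem with continuous nonnegative data is solvable in bounded open sets with the exterior sphere property. A locally bounded sequence of solutions has a subsequence converging locally uniformly to a solution. Finally, if $u$ is a subsolution in $B_\rho(x)$, $\rho\leq1$, and $H\geq\eta>0$ there, then the Keller--Osserman estimate
\begin{equation}\label{KO}
u(x)\leq C_0(\eta\rho^2)^{-1/(p-1)},\qquad C_0=C_0(N,p,L),
\end{equation}
follows by comparison with a multiple of $(\rho^2-|y-x|^2)^{-2/(p-1)}$.

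For $h\in\mathcal H$, $A>1$ and $k\geq1$, let $s_k(A)$ be the length of the interval $\{s\in(0,1):h(s)<A^{-k}\}$. These numbers decrease to $0$. The number of such intervals containing a given $s\in(0,1)$ differs from $\log_A(1/h(s))$ by at most $1$. Hence
\begin{equation}\label{sum}
\eqref{D}\text{ holds}\iff\sum_k s_k(A)<\infty .
\end{equation}

\begin{theorem}\label{T5}
Let $\Omega$ be as above, or let $\Omega=\R^N_+$ and $L=-\Delta$. Let $z\in\partial\Omega$ and $0<r<R$. Suppose that $H\geq h(d)$ in $\Omega\cap B_R(z)$, where $h\in\mathcal H$ satisfies \eqref{D}. Then there is a constant $C$ such that
\[
u\leq Cd\quad\text{in }\Omega\cap B_r(z)
\]
for every subsolution $u$ in $\Omega\cap B_R(z)$ that vanishes continuously on $\partial\Omega\cap B_R(z)$.
\end{theorem}

\begin{proof}
Fix $r<r_1<r_2<R$. For $\rho\leq r_2$ put $M(\rho)=\sup_{\Omega\cap B_\rho(z)}u<\infty$. Let $A=2^{(p-1)/3}$ and $t_k=s_k(A)+A^{-k}$, so that $\sum t_k<\infty$. Below, ``large $k$'' is independent of $u$. For large $k$ we have $h(t_k)\geq A^{-k}$, and \eqref{KO} in the ball $B_{t_k}(x)$ gives
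\begin{equation}\label{far}
u(x)\leq C_0A^{3k/(p-1)}=C_02^k\qquad\text{if }x\in\Omega\cap B_{r_2}(z),\ d(x)\geq2t_k.
\end{equation}

If $s_0\in(0,1)$ is small and $s\leq s_0$, then in the layer $\{d<s\}$ the function $d$ is $C^2$ and
\[
L\big(d(2s-d)\big)=2(s-d)Ld+2\sum a_{ij}d_{x_i}d_{x_j}\geq\nu .
\]
So there is $\Lambda\geq1$, independent of $x$ and $s$, such that
\[
\Phi(y)=|y-x|^2+\Lambda^2d(y)\big(2s-d(y)\big)
\]
satisfies $L\Phi\geq0$ in $\{d<s\}\cap B_1(x)$.

Let $k$ be large, $s=2t_k$, $\rho+2\Lambda s\leq r_2$, and let $x\in\Omega\cap B_\rho(z)$ with $d(x)<s$. We claim that
\[
u\leq C_02^k+M(\rho+2\Lambda s)\frac{\Phi}{(2\Lambda s)^2}\quad\text{in }\Omega\cap\{d<s\}\cap B_{2\Lambda s}(x).
\]
The right side is a supersolution. It dominates $u$ on $\partial\Omega$, where $u=0$; on $\{d=s\}$, by \eqref{far}; and on the sphere, where $\Phi\geq(2\Lambda s)^2$. This proves the claim. Evaluate it at $x$, where $\Phi\leq\Lambda^2s^2$, and use \eqref{far} for the points with $d\geq s$. The result is
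\begin{equation}\label{rec}
M(\rho)\leq C_02^k+\tfrac14M(\rho+4\Lambda t_k).
\end{equation}
Fix a large $n$ with $4\Lambda\sum_{k\geq n}t_k<r_2-r_1$. Applying \eqref{rec} for $k=n,\dots,j-1$ gives
\[
M(r_1)\leq C_0\sum_{k=n}^{j-1}4^{n-k}2^k+4^{n-j}M(r_2).
\]
Letting $j\to\infty$, we get $M(r_1)\leq M_1:=2^{n+1}C_0$.

Now take $s=\min(s_0,r_1-r)$ and $x\in\Omega\cap B_r(z)$. If $d(x)<s$, comparison with $M_1\Phi/s^2$ in $\Omega\cap\{d<s\}\cap B_s(x)$ gives $u(x)\leq2\Lambda^2M_1d(x)/s$. If $d(x)\geq s$, this bound follows from $u(x)\leq M_1$.
\end{proof}

Since $C$ does not depend on $u$, zero values on a relatively open part of $\partial\Omega$ are preserved by any limit of solutions. This gives the vanishing assertion of \cite[Theorem 2.1]{S}, the non-propagation result of \cite{SV}, and the first half of Remark \ref{R}.

\section{The strong barrier and the uniqueness of large solutions}

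\begin{proof}[Proof of Theorem \ref{T1}]
Let $D=\Omega\cap B_r(z)$ with $r$ small, and let $w_j$ solve $Lw+h(d)w^p=0$ in $D$ with $w_j=jd$ on $\partial D$. By \eqref{KO}, the $w_j$ increase to a solution $W$, which is a supersolution of \eqref{eq}. By Theorem \ref{T5}, $W\leq C(r')d$ in $\Omega\cap B_{r'}(z)$ for every $r'<r$. At a point $x\in\Omega\cap\partial B_r(z)$ we have $\liminf W\geq jd(x)$ for all $j$. The strong maximum principle gives $W>0$.
\end{proof}

We turn to uniqueness. For bounded $H$, let $u_j$ solve \eqref{eq} with $u_j=j$ on $\partial\Omega$, and put $\underline u=\lim u_j$. Then $\underline u$ lies below every supersolution that tends to infinity at $\partial\Omega$. If a large solution exists, or if $H$ is locally bounded away from $0$ in $\Omega$, then $\underline u$ is finite and is the minimal large solution.

The potential in the counterexample is weak in a narrow cone and stronger around it. The surrounding absorption keeps $\underline u$ small in the cone, while the cone itself carries a more singular subsolution.

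\begin{proof}[Proof of Theorem \ref{T2}]
Let $0\in\partial\Omega$, with inner normal $e_N$, and let $\theta(x)$ be the angle between $x$ and $e_N$. Let $\lambda_\varepsilon$ be the first Dirichlet eigenvalue of the cap $\{\theta<\varepsilon\}\subset S^{N-1}$, and let $\varphi_\varepsilon=\varphi_\varepsilon(x/|x|)$ be its positive eigenfunction with maximum $1$. Then $\lambda_\varepsilon\to\infty$ as $\varepsilon\to0$, and
\begin{equation}\label{cone}
\Delta(|x|^{-\beta}\varphi_\varepsilon)=\big(\beta(\beta+2-N)-\lambda_\varepsilon\big)|x|^{-\beta-2}\varphi_\varepsilon\quad\text{in }\{\theta<\varepsilon\}.
\end{equation}
Put $\gamma=3/(p-1)$. Choose $\varepsilon<\pi/10$ with $\lambda_{4\varepsilon}\geq\gamma(\gamma+2-N)$, and then $\beta>\gamma$ with $\beta(\beta+2-N)\geq\lambda_\varepsilon+1$. Define
\[
\alpha=\beta(p-1)-2>1,\qquad H=d^\alpha+d\,\zeta(\theta),
\]
where $0\leq\zeta\leq1$ is smooth, $\zeta=0$ on $[0,\varepsilon]$ and $\zeta=1$ on $[2\varepsilon,\pi]$. Since $d\leq|x|$, the function $H$ is Lipschitz.

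\emph{An upper bound for $\underline u$.} Choose $r_0<1$ with $\{\theta\leq4\varepsilon,\ 0<|x|\leq2r_0\}\subset\Omega$, and let $\Gamma=\{\theta<3\varepsilon,\ 0<|x|<r_0\}$. If $\theta(x)=3\varepsilon$ and $0<|x|\leq r_0$, the ball of radius $|x|\sin\varepsilon$ about $x$ lies in $\Omega\cap\{\theta>2\varepsilon\}$. Thus $H\geq\rho$ in $B_\rho(x)$ for $\rho=\frac12|x|\sin\varepsilon$, and \eqref{KO} gives $u_j(x)\leq C|x|^{-\gamma}$. On the compact set $\{\theta\leq3\varepsilon,\ |x|=r_0\}\subset\Omega$ the $u_j$ are uniformly bounded.

The function $V=|x|^{-\gamma}\varphi_{4\varepsilon}$ is superharmonic by \eqref{cone}, and $V\geq c|x|^{-\gamma}$ in $\Gamma$. So $u_j\leq C'V$ on $\partial\Gamma\setminus\{0\}$, with $C'$ independent of $j$. This also holds in $\Gamma$ near $0$, because $u_j\leq j$. By comparison,
\begin{equation}\label{small}
\underline u\leq C'|x|^{-\gamma}\quad\text{in }\Gamma.
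\end{equation}

\emph{A second large solution.} Let $v=|x|^{-\beta}\varphi_\varepsilon$ for $\theta<\varepsilon$, and $v=0$ elsewhere. In $\Omega\cap\{\theta<\varepsilon\}$ we have $H\leq|x|^\alpha$, so \eqref{cone} gives
\[
\Delta v\geq|x|^{-2}v\geq Hv^p.
\]
For small $s$ let $U_s$ solve the equation in $\{d>s\}$ with boundary values $\underline u+v$. Then $U_s\geq\underline u$. Comparison in $\{d>s,\ \theta<\varepsilon\}$ also gives $U_s\geq v$. By \eqref{KO}, along a sequence $s\to0$ the $U_s$ converge to a solution $U\geq\max(\underline u,v)$ in $\Omega$. It is large, and $U(te_N)\geq ct^{-\beta}$ for small $t$. As $\beta>\gamma$, \eqref{small} shows that $U\neq\underline u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(a)]
Let $u,v$ be large solutions, let $z\in\partial\Omega$, and let $W$ be the barrier of Theorem \ref{T1} in a small set $D=\Omega\cap B_r(z)$. For small $t>0$, $v(\cdot+te)$ is a bounded subsolution in $D$. The supersolution $u+W$ tends to infinity on all of $\partial D$. Hence $v(\cdot+te)\leq u+W$, and $t\to0$ gives $v\leq u+W$. So $\limsup(v-u)\leq0$ at every $z$, and $v\leq u$ in $\Omega$. By symmetry, $u=v$.
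\end{proof}

Case (b) reduces to an ordinary differential equation. For monotone weights, uniqueness results of the following kind are known \cite[Chapter 6]{LG}. We need one without monotonicity.

\begin{lemma}\label{ode}
Let $b>0$ be bounded and continuous on $[0,\sigma)$, and let $\phi_\tau$ solve
\[
\phi''=b(t)\phi^p,\qquad\phi(0)=0,\quad\phi'(0)=\tau\geq0.
\]
There is $\tau_*>0$ such that $\phi_\tau$ is bounded on $[0,\sigma)$ for $\tau<\tau_*$, blows up at $\sigma$ for $\tau=\tau_*$, and blows up before $\sigma$ for $\tau>\tau_*$.
\end{lemma}

\begin{proof}
The solutions increase with $\tau$ and depend continuously on it. Those that exist on $[0,\sigma)$ are locally uniformly bounded by \eqref{KO}, and $\phi_\tau\geq\tau t$. So the values of $\tau$ for which $\phi_\tau$ is bounded on $[0,\sigma)$ form a bounded interval, which is open in $[0,\infty)$ because $b$ is bounded. Call it $[0,\tau_*)$. Then $\phi=\phi_{\tau_*}$ exists on $[0,\sigma)$ and tends to infinity.

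Suppose that $\chi=\phi_\tau$ exists on $[0,\sigma)$ for some $\tau>\tau_*$. The ratio $w=\chi/\phi$ increases from $\tau/\tau_*>1$, since $(\chi'\phi-\chi\phi')'\geq0$. Convexity and $b\leq C$ give, near $\sigma$,
\begin{equation}\label{en}
\phi/\sigma\leq\phi'\leq C\phi^{(p+1)/2},\qquad\chi'\leq C\chi^{(p+1)/2}.
\end{equation}
Fix $q$ with $(p+1)/2<q<p$. For large $k$ define $t_k<t_k'<t_{k+1}$ by $\phi(t_k)=\exp(q^k)$ and $\phi(t_k')=\phi(t_{k+1})/k$. By \eqref{en}, $\phi'(t)\geq k\phi'(t_k)$ for $t\geq t_k'$ and large $k$. Since $\chi''=w^p\phi''$, for these $t$ we have
\[
\chi'(t)\geq w(t_k)^p\big(\phi'(t)-\phi'(t_k)\big)\geq(1-1/k)\,w(t_k)^p\phi'(t).
\]
Integration over $(t_k',t_{k+1})$ gives $w(t_{k+1})\geq(1-1/k)^2w(t_k)^p$. As $p>q$, it follows that $q^{-k}\ln w(t_k)\to\infty$, and so $\ln w/\ln\phi\to\infty$ as $t\to\sigma$. Near $\sigma$ we therefore have $w^p\geq(w\phi)^q=\chi^q$, and by \eqref{en}
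\[
\phi''=w^{-p}\chi''\leq C(\chi')^{-2q/(p+1)}\chi''.
\]
The right side is integrable up to $\sigma$, because $2q>p+1$. Thus $\phi$ is bounded, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(b)]
Decrease $\sigma$ so that the bounds on $H$ hold in the layer $\{d\leq\sigma\}$ and $d$ is $C^2$ there. Put $t=\sigma-d(x)$, choose $\Lambda$ with $|Lt|\leq\nu\Lambda$, and apply Lemma \ref{ode} with $b(t)=g(\sigma-t)$. The functions
\[
\psi_\tau^\pm(t)=\int_0^te^{\pm\Lambda s}\phi_\tau'(s)\,ds
\]
lie between $e^{-\Lambda\sigma}\phi_\tau$ and $e^{\Lambda\sigma}\phi_\tau$. With $m=\sum a_{ij}d_{x_i}d_{x_j}\in[\nu,\nu^{-1}]$ we have
\[
-L\psi_\tau^\pm=e^{\pm\Lambda t}\big(m\phi_\tau''+(\pm\Lambda m-Lt)\phi_\tau'\big).
\]
Hence $-L\psi_\tau^+\geq\nu g(d)\phi_\tau^p$ and $-L\psi_\tau^-\leq\nu^{-1}g(d)\phi_\tau^p$. So $c_1\psi_\tau^+$ is a subsolution and $c_2\psi_\tau^-$ is a supersolution, with $c_1,c_2>0$ independent of $\tau$.

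Let $v$ be a large solution. For $\tau<\tau_*$, the function $c_1\psi_\tau^+$ is bounded and vanishes on $\{d=\sigma\}$, so it lies below $v$. For $\tau>\tau_*$, the function $c_2\psi_\tau^-+\max_{d=\sigma}v$ blows up on a level surface of $d$ inside $\Omega$, so it lies above $v$ where it is defined. Letting $\tau\to\tau_*$, we find that $v$ is comparable to $\phi_{\tau_*}(\sigma-d)$ near $\partial\Omega$. The same holds for $\underline u$. Therefore $\underline u\leq v\leq k\underline u$ for some $k\geq1$, first near $\partial\Omega$ and then, by comparison, in $\Omega$.

We finish with the convexity argument of Marcus and V\'eron \cite{MV98}. Let $\varepsilon=1/(2k)$ and $w=(1+\varepsilon)\underline u-\varepsilon v\geq\underline u/2$. By convexity, $(1+\varepsilon)\underline u^p\leq w^p+\varepsilon v^p$. So $w$ is a supersolution that tends to infinity at $\partial\Omega$. Hence $\underline u\leq w$, which means $v\leq\underline u$.
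\end{proof}

\section{Propagation of the point singularity when the Dini condition fails}

Put $\delta=2-(N-1)(p-1)\in(0,2)$ and $B_r^+(b)=B_r(b)\cap\R^N_+$. For $b\in\ell$ and $\rho=|x-b|$, the function $x_N\rho^{-N}$ is harmonic in $\R^N_+$, and
\begin{equation}\label{id}
-\Delta(x_N\rho^{\delta-N})=\delta(N-\delta)\,x_N\rho^{\delta-N-2},\qquad(x_N\rho^{-N})^p\leq x_N\rho^{\delta-N-2}.
\end{equation}

\begin{lemma}\label{prop}
Suppose that $h\in\mathcal H$ does not satisfy \eqref{D}. Let $u$ be a supersolution of the equation in \eqref{half} such that $|x-a|^Nu(x)/x_N\to\infty$ as $x\to a$. Then $u$ satisfies \eqref{blow}, at a rate depending only on $h$, $N$ and $p$.
\end{lemma}

\begin{proof}
Set
\[
\kappa=1-2^{-\delta},\qquad Q=2^N/\kappa,\qquad R_k=\min\big\{s_k(Q^{p-1}),\,(\delta(N-\delta))^{1/\delta}\big\}.
\]
Then $R_k$ decreases to $0$, and $\sum R_k=\infty$ by \eqref{sum}. For $b\in\ell$ define
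\[
v_{k,b}=Q^kx_N\rho^{-N}\big(1-(\rho/R_k)^\delta\big)\quad\text{in }B^+_{R_k}(b).
\]
In this half-ball $h(|x'|)\leq h(\rho)\leq Q^{-k(p-1)}$, so \eqref{id} gives
\[
\Delta v_{k,b}\geq Q^kx_N\rho^{\delta-N-2}\geq h(|x'|)\,v_{k,b}^p.
\]
Thus $v_{k,b}$ is a subsolution, and it vanishes on $\partial B_{R_k}^+(b)\setminus\{b\}$.

Let $E_k$ be the set of $b\in\ell$ for which there is $r\in(0,R_k/4]$ with
\begin{equation}\label{E}
u\geq Q^kr^{-N}x_N\quad\text{in }B_r^+(b).
\end{equation}
By hypothesis, $a\in E_k$ for every $k$. If \eqref{E} holds, then $u\geq v_{k,b}$ on the hemisphere $\rho=r$, and comparison in the half-annulus gives
\begin{equation}\label{ann}
u\geq v_{k,b}\quad\text{for }r\leq\rho<R_k.
\end{equation}
Using \eqref{ann} for $\rho\geq r$ and \eqref{E} for $\rho<r$, we obtain
\[
u\geq\kappa Q^k(R_k/2)^{-N}x_N=Q^{k-1}(R_k/4)^{-N}x_N\quad\text{in }B^+_{R_k/2}(b).
\]
Hence, for $k\geq2$, every point of $\ell$ within distance $R_k/4$ of $E_k$ belongs to $E_{k-1}$, with radius $r=R_k/4\leq R_{k-1}/4$. Starting from $a\in E_j$, we see that $E_k$ contains all points of $\ell$ within distance $\frac14(R_{k+1}+\dots+R_j)$ of $a$. The series diverges, so $E_k=\ell$ for every $k$.

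Now fix $k$ and $b$. Since $b\in E_j$ for all $j\geq k$, inequality \eqref{E} holds for arbitrarily small $r$. So \eqref{ann} holds in all of $B_{R_k}^+(b)$. Given $x$, take $b=(x_1,0)$, so that $\rho=|x'|$. We get
\[
u(x)\geq\kappa Q^kx_N|x'|^{-N}\quad\text{whenever }|x'|\leq R_k/2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
By \eqref{KO}, $u_\infty$ is a solution. Let $\rho=|x-a|$. By \eqref{int}, $u_K\leq Kc_Nx_N\rho^{-N}$, so $u_K$ vanishes continuously on $\partial\R^N_+\setminus\{a\}$. Near a boundary point outside $\ell$ the potential has a positive lower bound. Theorem \ref{T5}, applied with a constant in place of $h$, shows that $u_\infty$ tends to $0$ there.

A positive superharmonic function $f$ majorizes $G[-\Delta f]$. Therefore \eqref{id} and $h\leq1$ give $G[hu_K^p]\leq C_Kx_N\rho^{\delta-N}$. By \eqref{int},
\[
u_\infty\geq u_K\geq x_N\rho^{-N}(Kc_N-C_K\rho^\delta)\quad\text{for every }K.
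\]
So Lemma \ref{prop} applies to $u_\infty$ and yields \eqref{blow}.
\end{proof}

It remains to justify the second half of Remark \ref{R}. The last lower bound for $u_\infty$ holds equally for the potential $h(x_N)$. For every line $\ell'\subset\partial\R^N_+$ through $a$ we have $h(x_N)\leq h(\operatorname{dist}(x,\ell'))$, so Lemma \ref{prop} applies after a rotation. Given $x$, choose $\ell'$ through the projection of $x$ onto the boundary. Then $\operatorname{dist}(x,\ell')=x_N$, and we conclude that $x_N^{N-1}u_\infty(x)\to\infty$ uniformly as $x_N\to0$.

\end{document}
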